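\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gin}{gin}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}

\title{Complete intersections, general forms\\
and the maximal rank property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an arbitrary graded Artinian complete intersection of socle
degree $\sigma$ in characteristic zero, and $g$ a general form of
degree $d$. It is expected that $\times g:A_i\to A_{i+d}$ always has
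maximal rank. Using the recent solution of the Eisenbud--Green--Harris
conjecture, we prove this away from the middle degree.

1. If $A$ is defined by $n\ge2$ forms of degree $a$, then the rank is
maximal whenever $|\sigma-2i-d|\ge25(\sigma/d)\log_2a\,\log_2n$.

2. For arbitrary degrees we bound the dimension of the kernel. When all
degrees are comparable to $\sigma$ and no equation dominates, the bound
leaves $O(\log\sigma)$ undecided values of $i$.

3. Fix $n$, and suppose that one of $n$ equations of degree $a$ is
general. Then the weak Lefschetz property holds outside $O(\log a)$
degrees, and each power of a general linear form has maximal rank
outside $o(a)$ degrees. This restricts the generic initial ideal.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $K$ is a field of characteristic zero,
$R=K[x_1,\ldots,x_n]$, and $\log$ means $\log_2$.
Harima and Wachi \cite{HW} showed how Lefschetz properties determine
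generic initial ideals and their Betti numbers. To apply such results
to complete intersections, one needs the long-standing conjecture that
every graded Artinian complete intersection has the weak and even the
strong Lefschetz property (WLP and SLP); see \cite{RRR}, \cite{HMNW}.
The SLP implies the \emph{maximal rank property} (MRP) of Migliore and
Mir\'o-Roig \cite{MM}: multiplication by a general form of any degree
has maximal rank in every degree. Our first aim is to prove the MRP
for complete intersections of any codimension, outside an interval of
degrees which is short when the form has large degree. Our second aim
is to deduce results on the WLP, the SLP and generic initial ideals.

We begin with equations of a single degree. They are only assumed to
form a regular sequence.

\medskip\par\noindent\textbf{Theorem (see Theorem~\ref{thm:equal}).}
{\it Let $A$ be the quotient of $R$ by a regular sequence of $n\ge2$
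forms of degree $a\ge2$, and put $\sigma=n(a-1)$. For a general form
$g$ of degree $d$, the map $\times g:A_i\to A_{i+d}$ has maximal rank
whenever
\[
 |\sigma-2i-d|\ \ge\ \min\{2(n-1),\,25\log n\}\,\frac{\sigma}{d}\,\log a.
\]}

Thus the number of undecided degrees is $o(\sigma)$ as soon as
$d/(\log a\log n)\to\infty$. For $d\ge\varepsilon\sigma$ it is
$O(\log a\log n)$. In all other degrees $A/(g)$ has the same Hilbert
function as a quotient by $n+1$ general forms.
Theorem~\ref{thm:kernel} bounds the kernel for equations of arbitrary
degrees, and it has the following consequence.

\medskip\par\noindent\textbf{Theorem (see Theorem~\ref{thm:unequal}).}
{\it For every $\varepsilon>0$ there is a constant $C$ with the
following property. Let $A$ be an Artinian complete intersection with
equations of degrees $a_1,\ldots,a_n$ and socle degree $\sigma$.
Suppose that $d\ge\varepsilon\sigma$ and
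$\varepsilon\sigma\le a_j-1\le(\sigma+d)/2-\varepsilon\sigma$ for all
$j$. Then a general form of degree $d$ gives a map $A_i\to A_{i+d}$ of
maximal rank whenever $|\sigma-2i-d|\ge C\log\sigma$.}
\medskip

Monomial complete intersections, and hence general ones, have the SLP
(\cite{St}, \cite{Wa}, \cite{RRR}). For arbitrary complete
intersections, \cite{HMNW} gives the SLP for $n=2$ and the WLP for
$n=3$. For equations of degree $a$ in any number of variables, Boij,
Migliore, Mir\'o-Roig and Nagel \cite{BMMN} recently proved that a
general linear form is injective into degrees at most $(3a-1)/2$. This
gives the injectivity of $\times g$ for $i+d\le(3a-1)/2$, whereas the
expected range is $i+d\le(\sigma+d)/2$.

We turn to linear forms. Here we need one equation to be general.

\medskip\par\noindent\textbf{Theorem (see Theorem~\ref{thm:lefschetz}).}
{\it Fix $n\ge3$ and $\varepsilon>0$. Let $f_1,\ldots,f_{n-1}\in R$ be
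any regular sequence of forms of degree $a\ge2$, and let $g$ be a
general form of degree $a$. Put $A=R/(f_1,\ldots,f_{n-1},g)$ and
$c=n(a-1)$. For a general linear form $\ell$, the map
$\times\ell^m:A_i\to A_{i+m}$ has maximal rank if
$m=1$ and $|c-2i-1|\ge2n^2\log a$. For large $a$ it has maximal rank
for all $i$ and $m$ with $|c-2i-m|\ge\varepsilon a$.}
\medskip

Corollary~\ref{cor:gin} translates this into a statement on the
generators of the generic initial ideal.

The idea of the proof is to differentiate the kernel of $\times g$
repeatedly with respect to the coefficients of $g$. The derivatives of
order $j$ generate an ideal $N^j$. We show that the multiples of
$N^{j+1}$ by the single form $g$ already give all of $N^j$ in a
suitable degree. Ideals of a complete intersection grow strictly faster
than the algebra, so the sizes of the $N^j$ increase exponentially
with $j$. On the other hand $(N^j)^2=0$ for $2j\le\sigma-2i-d$, and
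this limits their size.

The growth estimate rests on the Eisenbud--Green--Harris conjecture,
whose proof in characteristic zero is given in the preprints \cite{O1}
and \cite{O2}. We use it only in the form of Theorem~\ref{thm:EGH}.
Harima, Wachi and Watanabe \cite{HWW} had shown that this conjecture
implies the Sperner property of complete intersections. Differentiating
the kernel of a general multiplication map once is classical; compare
the socle lemma of Huneke and Ulrich \cite{HU}. The ideals $N^j$ are
close in spirit to the Wong sequences used for spaces of matrices
in \cite{IKQS}.

We do not obtain the full MRP, since the middle degrees remain open.
The first two theorems give nothing new for $d=1$, and neither the SLP
conjecture nor Moreno's conjecture, discussed in \cite{HW}, is settled
here.

\section{Growth of ideals in complete intersections}

This section measures an ideal by the proportion of each graded
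component that it occupies. Propositions~\ref{prop:growth} and
\ref{prop:small} give lower bounds for the rate at which this
proportion increases with the degree.

\subsection{Hilbert functions and lex ideals}

\begin{notation}
A \emph{complete intersection of type $(a_1,\ldots,a_n)$} is an algebra
$A=R/(f_1,\ldots,f_n)$, where the $f_j$ form a regular sequence of
forms of degrees $2\le a_1\le\cdots\le a_n$. We write
$\sigma=\sum_j(a_j-1)$ and $h_i=\dim_KA_i$ for $i\in\mathbb Z$.
The multiplication $A_i\times A_{\sigma-i}\to A_\sigma\cong K$ is a
perfect pairing, and
$\sum_ih_iz^i=\prod_j(1+z+\cdots+z^{a_j-1})$.
Convolution preserves log-concave sequences without internal zeros.
Hence $(h_i)$ is symmetric and unimodal, and
\begin{equation}\label{eq:logconcave}
 h_{u+1}h_v\ge h_uh_{v+1}\qquad(u\le v).
\end{equation}
\end{notation}

Let $B=R/(x_1^{a_1},\ldots,x_n^{a_n})$. We call a monomial ideal $L$ of
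$B$ a \emph{lex ideal} if each $L_i$ is spanned by the $\dim L_i$
largest nonzero monomials of $B_i$ in the lexicographic order with
$x_1>\cdots>x_n$. The next statement is the Eisenbud--Green--Harris
conjecture. The case $A=B$ is due to Clements and
Lindstr\"om \cite{CL}.

\begin{theorem}[\cite{O1}, \cite{O2}]\label{thm:EGH}
Let $A$ be a complete intersection of type $(a_1,\ldots,a_n)$ over any
field of characteristic zero. For every graded ideal $M$ of $A$ there
is a lex ideal $L$ of $B$ with $\dim M_i=\dim L_i$ for all $i$.\qed
\end{theorem}

\subsection{The density of an ideal}

\begin{definition}
Let $0\le i\le\sigma$. The \emph{density} in degree $i$ of a graded
ideal $M\subset A$ is $\theta_i(M)=(\dim M_i)/h_i$.
We denote by $\mu_i$ the average exponent of $x_1$ in the nonzero
monomials of $B_i$, divided by $a_1-1$.
\end{definition}

We have $0\le\mu_i\le1$ and $\mu_i+\mu_{\sigma-i}=1$. If all $a_j$ are
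equal, then $\mu_i=i/\sigma$ by symmetry among the variables.

For monomial ideals of $B$, the first inequality below is the
normalized matching property of a product of chains (see \cite{Ha}).
We need the strict version (ii). Both follow from the argument of the
Neyman--Pearson lemma in statistics.

\begin{proposition}\label{prop:growth}
Let $M$ be a graded ideal of a complete intersection $A$, and let
$0\le i<\sigma$.
\begin{itemize}
\item[(i)] $\theta_{i+1}(M)\ge\theta_i(M)$, and $\mu_{i+1}\ge\mu_i$.
\item[(ii)] If $\theta_i(M)\le1/2$, then
$\theta_{i+1}(M)\ge2^{\mu_{i+1}-\mu_i}\,\theta_i(M)$.
\end{itemize}
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:EGH} we may replace $M$ by a lex ideal
$L\subset B$. We may assume $\theta:=\theta_i(L)>0$, and we use
induction on $n$. Put $q=a_1-1$, and let $h'$ be the Hilbert function
of $B'=K[x_2,\ldots,x_n]/(x_2^{a_2},\ldots,x_n^{a_n})$.
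The proportions of the monomials of $B_i$ and of $B_{i+1}$ in which
$x_1$ has exponent $j$ are
\[
 p_j=h'_{i-j}/h_i,\qquad p'_j=h'_{i+1-j}/h_{i+1}\qquad(0\le j\le q).
\]
Inequality (\ref{eq:logconcave}) for $h'$ gives
\begin{equation}\label{eq:ratio}
 p'_j\,p_k\le p_j\,p'_k\qquad(j\le k).
\end{equation}

Now let $k$ be the least exponent of $x_1$ in a monomial of $L_i$, so
that $p_k>0$. The ideal $L'=\{w\in B':x_1^kw\in L\}$ is a lex ideal of
$B'$. Put $\varphi_j=0$ for $j<k$, $\varphi_k=\theta_{i-k}(L')$, and
$\varphi_j=1$ for $j>k$. We claim that
\begin{equation}\label{eq:phi}
 \theta=\sum_j\varphi_jp_j,\qquad
 \theta_{i+1}(L)\ge\sum_j\varphi_jp'_j .
\end{equation}
The equality holds because $L_i$ contains all monomials of $B_i$
divisible by $x_1^{k+1}$. A monomial of $B_{i+1}$ divisible by
$x_1^{k+1}$ is a multiple of one of these, unless it equals
$x_1^{k+1}$; in that case $i=k$ and $x_1^k\in L$. So all such monomials
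belong to $L$. If $p'_k>0$, then $n\ge2$ and
$\theta_{i+1-k}(L')\ge\varphi_k$ by induction. This proves
(\ref{eq:phi}).

Put $\lambda=p'_k/p_k$. By (\ref{eq:ratio}), $p'_j-\lambda p_j$ is
nonpositive for $j<k$, zero for $j=k$, and nonnegative for $j>k$.
Therefore any numbers $\psi_j\in[0,1]$ with $\sum_j\psi_jp_j=\theta$
satisfy
\[
 \sum_j(\varphi_j-\psi_j)p'_j
 =\sum_j(\varphi_j-\psi_j)(p'_j-\lambda p_j)\ge0,
\]
and hence $\theta_{i+1}(L)\ge\sum_j\psi_jp'_j$.

The choice $\psi_j=\theta$ gives the first inequality in (i). The
second follows, since $q\mu_i$ is the sum of the densities of the
ideals $(x_1),(x_1^2),\ldots,(x_1^q)$ of $B$ in degree $i$.
If $\theta\le1/2$, we may choose $\psi_j=\theta(1+j/q-\mu_i)$. This
gives $\theta_{i+1}(L)\ge(1+\mu_{i+1}-\mu_i)\theta$. As
$1+y\ge2^y$ for $0\le y\le1$, we obtain (ii).
\end{proof}

\subsection{Ideals of small density}

An ideal of very small density grows faster. This matters when the
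number of variables is large.

\begin{proposition}\label{prop:small}
Let $A$ be of type $(a,\ldots,a)$, let $M\subset A$ be a graded ideal,
and let $\lfloor\sigma/2\rfloor\le i<\sigma$. If
$0<\theta_i(M)\le a^{-2k}$ for an integer $k\ge1$, then
$\theta_{i+1}(M)\ge2^{k/\sigma}\theta_i(M)$.
\end{proposition}

\begin{proof}
Again replace $M$ by a lex ideal $L\subset B$. Put $q=a-1$, and write
$h^{(m)}$ for the Hilbert function of type $(a,\ldots,a)$ in $m$
variables. Since $\theta_i(L)\ge1/h_i\ge a^{-(n-1)}$, we have $2k<n$.
The ideal $P=(x_1^q\cdots x_k^q)$ of $B$ is a lex ideal with densities
\[
 \pi_i=h^{(n-k)}_{i-kq}\big/h^{(n)}_i .
\]
Put $r=\lfloor\sigma/2\rfloor$. The function $h^{(n-2k)}$ takes its
maximum at $r-kq$. Hence
\[
 h^{(n)}_r\le a^{2k}h^{(n-2k)}_{r-kq}\le a^{2k}h^{(n-k)}_{r-kq},
\]
and so $\pi_i\ge\pi_r\ge a^{-2k}\ge\theta_i(L)$. Both ideals being lex,
we get $L_i\subset P_i$. Write $L\cap P=x_1^q\cdots x_k^q\,L'$, where
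$L'$ is an ideal of the monomial complete intersection in
$x_{k+1},\ldots,x_n$. Proposition~\ref{prop:growth}~(i) for $L'$ gives
\[
 \theta_{i+1}(L)/\pi_{i+1}\ge\theta_{i+1-kq}(L')
 \ge\theta_{i-kq}(L')=\theta_i(L)/\pi_i .
\]

It remains to show that $\pi_{i+1}\ge2^{k/\sigma}\pi_i$. We have
\[
 \pi_i=\prod_{l=0}^{k-1}h^{(n-l-1)}_{i-(l+1)q}\big/h^{(n-l)}_{i-lq}.
\]
The $l$-th factor is the number $p_q$ of the preceding proof, formed
for $n-l$ variables in degree $y=i-lq$, where $0<y<(n-l)q$. The
corresponding factor of $\pi_{i+1}$ is $p'_q$. Multiply
$p'_jp_q\le p_jp'_q$ by $j$ and sum over $j$. Since
$\sum jp_j=y/(n-l)$ and $\sum jp'_j=(y+1)/(n-l)$, we obtain
$p'_q\ge(1+1/y)p_q\ge2^{1/\sigma}p_q$.
\end{proof}

\section{Multiplication by a general form and the MRP}

From now on $n\ge2$ and $d\ge1$. We attach a sequence of ideals to the
kernel of a generic multiplication map, and apply the estimates of the
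previous section to it. The outcome is Theorem~\ref{thm:kernel},
from which we pass to Theorems~\ref{thm:equal} and \ref{thm:unequal}.

\begin{remark}\label{rem:duality}
For a complete intersection $A$ and $g\in R_d$, the map
$\times g:A_i\to A_{i+d}$ is the transpose of
$\times g:A_{\sigma-i-d}\to A_{\sigma-i}$. Passing to the transpose
changes the sign of $t=\sigma-2i-d$. Maximal rank means injectivity
when $t\ge0$ and surjectivity when $t\le0$. So it is enough to study
injectivity for $i\ge0$ and $t\ge0$. In this case $d\le\sigma$.
\end{remark}

\subsection{Derivatives of the kernel}

\begin{lemma}\label{lem:onto}
For $0\le j\le k$, the linear map
\begin{align*}
 \delta:\ \Sym^{j+1}(R_d)\otimes R_k&\longrightarrow
 \Sym^j(R_d)\otimes R_{d+k},\\
 (u_0\cdots u_j)\otimes w&\longmapsto
 \sum_{l=0}^j(u_0\cdots\widehat{u_l}\cdots u_j)\otimes u_lw
\end{align*}
is surjective.
\end{lemma}

\begin{proof}
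The map is defined over $\mathbb Q$, so we may take $K=\mathbb C$.
Define the vector bundle $\cM$ on $\mathbb P^{n-1}$ by the evaluation
sequence
\[
 0\to\cM\to R_d\otimes\cO\to\cO(d)\to0 .
\]
The long exact sequence shows that $H^p(\cM(1-p))=0$ for all $p\ge1$,
that is, $\cM$ is $1$-regular. Hence $\cM^{\otimes(j+1)}$ is
$(j+1)$-regular \cite[Proposition~1.8.9]{La}, and so is its direct
summand $\Sym^{j+1}\cM$. In particular $H^1((\Sym^{j+1}\cM)(k))=0$ for
$k\ge j$.

The formula for $\delta$ defines the second map in the sequence
\[
 0\to\Sym^{j+1}\cM\to\Sym^{j+1}(R_d)\otimes\cO
 \to\Sym^j(R_d)\otimes\cO(d)\to0 .
\]
This sequence is exact. Indeed, locally
$R_d\otimes\cO=\cM\oplus\cO z$, and the map becomes
$\partial/\partial z$. Twisting by $\cO(k)$ and taking global sections
proves the lemma.
\end{proof}

\begin{notation}\label{not:N}
Let $m_1,\ldots,m_N$ be the monomials of $R_d$, and let
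$F=K(c_1,\ldots,c_N)$ be a rational function field. For a graded
Artinian quotient $A$ of $R$ put
\[
 A_F=A\otimes_KF,\qquad \mathbf g=\sum_lc_lm_l .
\]
For $u=\sum\lambda_lm_l\in R_d$, the operator
$\partial_u=\sum\lambda_l\,\partial/\partial c_l$ is an $A$-linear
derivation of $A_F$. These derivations commute and preserve degrees,
and $\partial_u\mathbf g=u$. We call
$\partial_{u_1}\cdots\partial_{u_j}$ a \emph{derivative of order $j$}.

Fix $e\ge0$, and let $V$ be the kernel of
$\times\mathbf g:(A_F)_e\to(A_F)_{e+d}$. For all $g$ in a nonempty
Zariski open subset of $R_d$, the kernel of $\times g:A_e\to A_{e+d}$
has dimension $\dim_FV$. Let $N^j$ be the ideal of $A_F$ generated by
the elements $Dv$, where $v\in V$ and $D$ is a derivative of order $j$.
All these generators have degree $e$, and $N^0$ is generated by $V$.
\end{notation}

\begin{proposition}\label{prop:derivative}
With Notation~\ref{not:N}, the following statements hold.
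\begin{itemize}
\item[(i)] $\mathbf g\,(N^{j+1})_i=(N^j)_{i+d}$ for all $i\ge e+j$.
\item[(ii)] If $A$ is Gorenstein of socle degree $\sigma$ and
$2j\le\sigma-2e-d$, then $N^j\cdot N^j=0$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) For $v\in V$ define a $K$-linear map
$\Phi_{j,v}:\Sym^j(R_d)\otimes R\to A_F$ by
\[
 \Phi_{j,v}\bigl((u_1\cdots u_j)\otimes w\bigr)
 =w\,\partial_{u_1}\cdots\partial_{u_j}v .
\]
Then $(N^j)_{e+k}$ is spanned over $F$ by the images of
$\Sym^j(R_d)\otimes R_k$ under the maps $\Phi_{j,v}$, $v\in V$.
Apply $\partial_{u_0}\cdots\partial_{u_j}$ to $\mathbf gv=0$. Since
$\mathbf g$ is linear in the $c_l$, we get
\[
 \mathbf g\,\partial_{u_0}\cdots\partial_{u_j}v
 =-\sum_{l=0}^ju_l\,
 \partial_{u_0}\cdots\widehat{\partial_{u_l}}\cdots\partial_{u_j}v .
\]
This says that $\mathbf g\,\Phi_{j+1,v}=-\Phi_{j,v}\circ\delta$.
Now (i) follows from Lemma~\ref{lem:onto} with $k=i-e$.

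(ii) Put $t=\sigma-2e-d$, and let $v,v'\in V$. We prove that
$Dv\cdot D'v'=0$ for derivatives $D,D'$ of orders $p,p'$ with
$p+p'\le t$, by induction on $p$.

For $p'\le t$, part (i) with $i=e+t$ shows that
$(N^{p'})_{\sigma-e}\subset\mathbf gA_F$. This space is therefore
annihilated by $v$. So the element $v\cdot D'v'$, of degree $2e$,
annihilates $(A_F)_{\sigma-2e}$. It is zero because the pairing into
the socle is perfect. This is the case $p=0$.

If $p+1+p'\le t$, we differentiate $Dv\cdot D'v'=0$ and obtain
\[
 \partial_uDv\cdot D'v'=-Dv\cdot\partial_uD'v'.
\]
The right side vanishes by the induction hypothesis. Taking $p=p'=j$
gives (ii).
\end{proof}

\subsection{An upper bound for the kernel}

Let $A$ be a complete intersection, and let $e\ge0$ satisfy
$t:=\sigma-2e-d\ge0$. For the rest of this section we put
\begin{equation}\label{eq:sb}
 s=\lfloor t/2\rfloor,\qquad b=e+s=\lfloor(\sigma-d)/2\rfloor,\qquad
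 \Gamma=\mu_{b+d}-\mu_b .
\end{equation}
Note that $b$ and $\Gamma$ depend only on $d$ and the type of $A$.
The algebra $A_F$ is a complete intersection over $F$ of the same type,
so the results of Section~2 apply to its ideals.

\begin{lemma}\label{lem:chain}
The numbers
\begin{equation}\label{eq:chain}
\begin{split}
 &\theta_b(N^0),\ldots,\theta_{b+d}(N^0),\
 \theta_b(N^1),\ldots,\theta_{b+d}(N^1),\ \ldots,\\
 &\qquad\theta_b(N^{s-1}),\ldots,\theta_{b+d}(N^{s-1}),\ \theta_b(N^s)
\end{split}
\end{equation}
form a nondecreasing sequence. Its first term is at least
$(\dim_FV)/h_e$, and its last term is at most $1/2$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:growth}~(i) compares the densities of a single
ideal. It also gives
$\theta_b(N^0)\ge\theta_e(N^0)=(\dim_FV)/h_e$.
For $j<s$ we have $b\ge e+j$, so
$\dim(N^{j+1})_b\ge\dim(N^j)_{b+d}$ by
Proposition~\ref{prop:derivative}~(i). Since $2b+d\le\sigma$, we have
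$h_b\le h_{b+d}$. Hence $\theta_b(N^{j+1})\ge\theta_{b+d}(N^j)$.

By Proposition~\ref{prop:derivative}~(ii), the spaces $(N^s)_b$ and
$(N^s)_{\sigma-b}$ are orthogonal under a perfect pairing. Therefore
$2\theta_b(N^s)\le\theta_b(N^s)+\theta_{\sigma-b}(N^s)\le1$.
\end{proof}

\begin{theorem}\label{thm:kernel}
Let $A$ be a complete intersection of any type, $g$ a general form of
degree $d$, and $0\le e\le(\sigma-d)/2$. With $s$ and $\Gamma$ as in
{\rm(\ref{eq:sb})},
\[
 \dim_K\Ker(\times g:A_e\to A_{e+d})\le2^{-1-s\Gamma}\,h_e .
\]
In particular, the map is injective if $s\Gamma>\log h_e-1$.
\end{theorem}

\begin{proof}
All terms of (\ref{eq:chain}) are at most $1/2$. So
Proposition~\ref{prop:growth}~(ii) gives
$\theta_{b+d}(N^j)\ge2^\Gamma\theta_b(N^j)$ for each $j<s$.
By Lemma~\ref{lem:chain}, $2^{s\Gamma}(\dim_FV)/h_e\le1/2$.
\end{proof}

\subsection{Equations of the same degree}

Put $\kappa_n=\min\{2(n-1),\,25\log n\}$.

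\begin{theorem}\label{thm:equal}
Let $A$ be a complete intersection of type $(a,\ldots,a)$ in $n\ge2$
variables, and $g$ a general form of degree $d$. Then
$\times g:A_i\to A_{i+d}$ has maximal rank whenever
\[
 |\sigma-2i-d|\ge\kappa_n\,\frac{\sigma}{d}\,\log a .
\]
\end{theorem}

\begin{proof}
By Remark~\ref{rem:duality}, let $i=e\ge0$ and $t\ge0$. We assume that
$V\ne0$ and show that $t<\kappa_n(\sigma/d)\log a$.

We have $\Gamma=d/\sigma\le1$ and $h_e\le a^{n-1}$. Thus
Theorem~\ref{thm:kernel} gives $sd/\sigma\le(n-1)\log a-1$, and
\[
 t\le2s+1<2(n-1)(\sigma/d)\log a .
\]

It remains to prove that $t<25(\sigma/d)\log a\log n$. For $d=1$ this
is clear from $t<\sigma$, so let $d\ge2$. To each term $\theta$ of
(\ref{eq:chain}) attach the number
\[
 z=\frac{\log(1/\theta)}{2\log a}.
\]
These numbers are nonincreasing, and $0<z\le(n-1)/2$.
Consider a step from $\theta_l(N^j)$ to $\theta_{l+1}(N^j)$ with
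$l\ge\lfloor\sigma/2\rfloor$. By Propositions~\ref{prop:growth}~(ii)
and \ref{prop:small}, this step increases $\log\theta$ by at least
\[
 \frac{\max\{1,\lfloor z\rfloor\}}{\sigma}\ge\frac{1+z}{3\sigma}.
\]
So it multiplies $1+z$ by at most $1-1/(6\sigma\log a)$.
For each $j<s$ the number of such steps is
$b+d-\lfloor\sigma/2\rfloor\ge\lfloor d/2\rfloor\ge d/3$. Therefore
\[
 1<\frac{n+1}{2}\,\exp\Bigl(-\frac{sd}{18\,\sigma\log a}\Bigr).
\]
Since $36\ln2<25$, we conclude that
\[
 t\le2s+1<25\,\frac{\sigma}{d}\,\log a\,\log\frac{n+1}{2}+1
 \le25\,\frac{\sigma}{d}\,\log a\,\log n .
\]
The last inequality uses $2n/(n+1)\ge4/3$.
\end{proof}

\begin{example}
(i) Let $n=4$, $a=1024$ and $d=\sigma/2=2046$. There are $2047$ maps
$A_i\to A_{i+d}$ between nonzero spaces. Whatever the four equations
are, all these maps have maximal rank, except possibly the $119$ with
$964\le i\le1082$.

(ii) For any complete intersection of $n$ quadrics and
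$d\ge\varepsilon n$, the rank is maximal when
$|n-2i-d|\ge25\varepsilon^{-1}\log n$.
\end{example}

\subsection{Equations of different degrees}

If $a_n$ is much larger than the other degrees, then $h_i$ and $\mu_i$
are constant on a long interval around $\sigma/2$, and $\Gamma$ may be
zero. The upper bound on the degrees in the next theorem excludes this.

\begin{theorem}\label{thm:unequal}
For every $\varepsilon>0$ there is a constant $C$ with the following
property. Let $A$ be a complete intersection of type
$(a_1,\ldots,a_n)$, and suppose that
\begin{equation}\label{eq:hyp}
 d\ge\varepsilon\sigma,\qquad
 \varepsilon\sigma\le a_j-1\le\frac{\sigma+d}{2}-\varepsilon\sigma
 \quad(1\le j\le n).
\end{equation}
Then, for a general form $g$ of degree $d$, the map
$\times g:A_i\to A_{i+d}$ has maximal rank whenever
$|\sigma-2i-d|\ge C\log\sigma$.
\end{theorem}

\begin{proof}
We use Remark~\ref{rem:duality}, so $d\le\sigma$. By (\ref{eq:hyp}) we
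have $n\le1/\varepsilon$, and hence
$\log h_e\le\varepsilon^{-1}\log(\sigma+1)$. Bounded values of $\sigma$
are handled by enlarging $C$. By Theorem~\ref{thm:kernel}, it therefore
suffices to show that $\Gamma$ stays bounded away from zero as
$\sigma\to\infty$. Since $b\le\sigma/2\le b+d$, we have
$\mu_b\le1/2\le\mu_{b+d}$.

Suppose then that $\mu_b\to1/2$ along a sequence of data satisfying
(\ref{eq:hyp}) with $\sigma\to\infty$. After passing to a subsequence,
$n$ is constant, $(a_j-1)/\sigma\to\alpha_j>0$ and $b/\sigma\to\xi$.
Here $\sum\alpha_j=1$, and (\ref{eq:hyp}) gives
\begin{equation}\label{eq:xi}
 \xi<\min\{1/2,\ 1-\alpha_n\}.
\end{equation}
Also $\xi>0$, because $\mu_b\le b/(a_1-1)$.

Let $G$ be the convolution of the indicator functions of the intervals
$[0,\alpha_2],\ldots,[0,\alpha_n]$, and put $\beta=1-\alpha_1\ge1/2$.
The function $G$ is supported on $[0,\beta]$ and positive in the
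interior. It is symmetric about $\beta/2$, nondecreasing on
$[0,\beta/2]$, and strictly increasing on
$[0,\min\{\beta/2,\beta-\alpha_n\}]$. These facts follow by induction
on the number of factors from $G'(y)=G_0(y)-G_0(y-\alpha_n)$, where
$G_0$ is the convolution without the last factor.

Approximating the sums that define $\mu_b$ by integrals, we get
\[
 \lim\Bigl(\frac12-\mu_b\Bigr)=
 \frac{\displaystyle\int_0^{\alpha_1/2}
 \Bigl(\frac12-\frac{y}{\alpha_1}\Bigr)
 \bigl(G(\xi-y)-G(\xi-\alpha_1+y)\bigr)\,dy}
 {\displaystyle\int_0^{\alpha_1}G(\xi-y)\,dy}.
\]
The denominator is positive since $0<\xi<\beta$. For
$0<y<\alpha_1/2$, the point $\xi-y$ is strictly closer to $\beta/2$
than $\xi-\alpha_1+y$ is, because $\xi<1/2$. So the integrand in the
numerator is nonnegative. By (\ref{eq:xi}) we have
$\xi-\alpha_1<\min\{\beta/2,\beta-\alpha_n\}$, so the integrand is
positive for small $y>0$. The limit is thus positive, which is a
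contradiction.
\end{proof}

\section{Lefschetz properties and generic initial ideals}

In this last section one equation of the complete intersection is
general and the others are arbitrary. Exchanging the roles of this
equation and a power of a linear form, we obtain results on the WLP and
the SLP. We then read them off from the generic initial ideal.

\subsection{Complete intersections with one general equation}

\begin{theorem}\label{thm:lefschetz}
Let $n\ge3$, let $f_1,\ldots,f_{n-1}\in R$ be a regular sequence of
forms of degree $a\ge2$, and let $g$ be a general form of degree $a$.
Put $I=(f_1,\ldots,f_{n-1},g)$, $A=R/I$, $c=n(a-1)$ and
$T=(n-1)\kappa_{n-1}\log a$. Let $\ell$ be a general linear form.
\begin{itemize}
\item[(i)] $\times\ell:A_i\to A_{i+1}$ has maximal rank whenever
$|c-2i-1|\ge T$.
\item[(ii)] For each $\varepsilon>0$ there is a number
$a_0(n,\varepsilon)$ such that, if $a\ge a_0(n,\varepsilon)$, then
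$\times\ell^m:A_i\to A_{i+m}$ has maximal rank for all $m\ge1$ and all
$i$ with $|c-2i-m|\ge\varepsilon a$.
\end{itemize}
\end{theorem}

\begin{proof}
The ring $S=R/(f_1,\ldots,f_{n-1})$ is Cohen--Macaulay of dimension
one. Fix a linear nonzerodivisor $\ell$ on $S$, and choose $g$
afterwards. By semicontinuity it is enough to treat this $\ell$.
By Remark~\ref{rem:duality} we need only prove surjectivity when
$t:=2i+m-c$ is at least $T$ in (i), and at least $\varepsilon a$ in
(ii). We may assume $i+m\le c$. Then $m\le c-t$, so only finitely many
open conditions will be imposed on $g$.

The algebra $B^{(m)}=S/(\ell^m)$ is a complete intersection of socle
degree $\sigma=c-a+m$. The cokernel of $\times\ell^m:A_i\to A_{i+m}$
coincides with the cokernel of
\begin{equation}\label{eq:swap}
 \times g:B^{(m)}_{i+m-a}\to B^{(m)}_{i+m},
\end{equation}
and $2(i+m-a)+a-\sigma=t$.

(i) The algebra $B^{(1)}$ has type $(a,\ldots,a)$ in $n-1$ variables,
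and $\sigma/a<n-1$. So (\ref{eq:swap}) is surjective for $t\ge T$ by
Theorem~\ref{thm:equal}.

(ii) First let $m\le\varepsilon a/2$. Then $2i+1-c\ge\varepsilon a/2$,
which exceeds $T$ for large $a$. By (i), $\times\ell:A_j\to A_{j+1}$ is
surjective for all $j\ge i$, and the assertion follows.

Now let $\varepsilon a/2<m\le c-\varepsilon a$. The equations of
$B^{(m)}$ have degrees $a$ and $m$. We have $\sigma\le2na$,
$(\sigma+a)/2=(c+m)/2$, and
\[
 \frac{c+m}{2}-(m-1)\ge\frac{\varepsilon a}{2},\qquad
 \frac{c+m}{2}-(a-1)\ge\frac m2\ge\frac{\varepsilon a}{4}.
\]
Hence, for large $a$, condition (\ref{eq:hyp}) holds for $B^{(m)}$ and
$d=a$, with a constant $\varepsilon'>0$ depending only on $n$ and
$\varepsilon$. By Theorem~\ref{thm:unequal}, (\ref{eq:swap}) is
surjective for $t\ge C\log(2na)$. For large $a$ this includes all
$t\ge\varepsilon a$.
\end{proof}

\subsection{Generators of the generic initial ideal}

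Let $\gin(I)$ be the generic initial ideal for the graded reverse
lexicographic order. If $A$ has the SLP, then every $x_n$-chain in the
sense of \cite{HW} is centered at degree $c/2$. Equivalently, each
minimal generator $ux_n^m$ of $\gin(I)$, with $m\ge1$ and
$x_n\nmid u$, satisfies $2\deg u+m-1=c$. We obtain an approximate form
of this without assuming the SLP.

\begin{corollary}\label{cor:gin}
Let $I$ and $A$ be as in Theorem~\ref{thm:lefschetz}, and put
$h_i=\dim_KA_i$.
\begin{itemize}
\item[(i)] If $|c-2i-1|\ge T$, then $\gin(I)$ has exactly
$\max\{h_i-h_{i+1},0\}$ minimal generators of degree $i+1$ divisible
by $x_n$.
\item[(ii)] If $a\ge a_0(n,\varepsilon)$, then every minimal generator
$ux_n^m$ of $\gin(I)$, with $m\ge1$ and $x_n\nmid u$, satisfies
$|2\deg u+m-1-c|<\varepsilon a+1$.
\end{itemize}
\end{corollary}

\begin{proof}
Put $J=\gin(I)$. In each degree, $\times x_n^m$ on $R/J$ has the same
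rank as $\times\ell^m$ on $A$ for general $\ell$; see \cite{Wi} or
\cite[Section~3.1]{HW}.

(i) Let $w\notin J$ be a monomial with $x_nw\in J$. Then $x_nw$ is a
minimal generator. Otherwise $x_nw/x_j\in J$ for some $j<n$, and the
stability of $J$ would give $w\in J$. So the generators in question
correspond to the monomial basis of the kernel of
$\times x_n:(R/J)_i\to(R/J)_{i+1}$. Now apply
Theorem~\ref{thm:lefschetz}~(i).

(ii) Put $k=\deg u$. The monomial $u$ is a nonzero element of the
kernel of $\times x_n^m$ on $(R/J)_k$. Hence $c-2k-m<\varepsilon a$ by
Theorem~\ref{thm:lefschetz}~(ii). The monomial $ux_n^{m-1}$ is not in
the image of $\times x_n^m$ on $(R/J)_{k-1}$. Hence
$2(k-1)+m-c<\varepsilon a$. These two inequalities give the assertion.
\end{proof}

\end{document}
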